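\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\ft}{\mathfrak t}
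\newcommand{\hy}{\widehat y}
\newcommand{\hU}{\widehat U}
\newcommand{\hB}{\widehat B}

\title{The Exact Range of Cluster Algebras for Plethysm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\kk$ be algebraically closed of characteristic zero, let $V=\kk^\ell$ and
$W=\kk^m$ with $\ell,m\ge2$, and put
\[ \cR_\nu(V,W)=\Sym(\mathbf S_\nu V\otimes W)^{U_V}. \]
Fan and Fei proved that $\cR_{(2)}(V,W)$ is a graded upper cluster algebra of
full rank. We determine all $\nu$, $\ell$ and $m$ with this property: as an
$\SL(V)$-module, $\mathbf S_\nu V$ must be one of $\kk$, $V$, $\Sym^2V$,
$\bigwedge^2V$ or their duals. The cluster structures come from one
construction, valid for every sum of cominuscule modules of a reductive group,
and they admit reddening sequences. We also give the cone of the theta basis
in closed form. For $\nu=(2)$ this removes the parity hypothesis in the work
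of Fan and Fei.
\end{abstract}
\maketitle

\section{Introduction}

The plethysm coefficient $a^\lambda_{\mu,\nu}$ is the multiplicity of
$\mathbf S_\lambda V$ in $\mathbf S_\mu(\mathbf S_\nu V)$. Let $\kk$ be
algebraically closed of characteristic zero, and let $V=\kk^\ell$ and
$W=\kk^m$. Write $T_V,T_W$ for the diagonal tori and $U_V\subset\GL(V)$ for
the upper unitriangular group. The \emph{highest-weight algebra}
\[ \cR_\nu(V,W)=\Sym(\mathbf S_\nu V\otimes W)^{U_V} \]
is graded by the characters of $T_V\times T_W$. Let $b^\lambda_{\alpha,\nu}$
be the dimension of its component of weight $(\lambda;\alpha)$. If $\mu$ has
at most $m$ parts, the Jacobi--Trudi identity gives
\begin{equation}\label{eq:JT}
 a^\lambda_{\mu,\nu}=\sum_{\sigma\in\mathfrak S_m}\operatorname{sgn}(\sigma)\,
 b^\lambda_{(\mu_i-i+\sigma(i))_i,\nu}.
\end{equation}

Fan and Fei \cite{FF} studied $\nu=(2)$. For all $\ell,m\ge2$ they found a
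full-rank seed $\Sigma_{\ell,m}$ with a reddening sequence whose upper cluster
algebra is $\cR_{(2)}(V,W)$. Its theta basis is indexed by a rational cone,
and for odd $\ell$ they gave a procedure that produces inequalities for this
cone. We find all inner partitions for which their theorem holds, and we
describe the cone in every case.

\subsection{Main results}

A \emph{graded cluster structure} on a graded algebra $R$ is an equality
$R=\cU(\Sigma)$, where the seed $\Sigma$ is skew-symmetrizable of full row
rank and has homogeneous variables and exchange relations. Frozen variables
are not inverted.

\begin{theoremA}
Let $\ell,m\ge2$, and let $\nu$ have at most $\ell$ parts. Then
$\cR_\nu(V,W)$ has a graded cluster structure if and only if the
$\SL(V)$-module $\mathbf S_\nu V$ or its dual is one of
\[ \kk,\qquad V,\qquad \Sym^2V,\qquad \textstyle\bigwedge^2V. \]
\end{theoremA}

In particular, the main theorem of \cite{FF} extends to an inner partition
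$\nu$, for all $\ell$ and $m$, exactly when $|\nu|\le2$. The necessity
assumes neither a reddening sequence nor a theta basis. The hypothesis
$m\ge2$ is sharp, since $\Sym(\bigwedge^3\kk^6)^{U}$ is a polynomial ring
\cite{Brion}.

The sufficiency holds in a wider setting. Let $G$ be a connected reductive
group with Borel subgroup $TU$. An irreducible $G$-module is
\emph{cominuscule} if, up to center and isogeny, it is the abelian unipotent
radical of a maximal parabolic subgroup with Levi factor $G$. Up to diagram
automorphisms, and ignoring factors that act trivially, these are the modules
of Theorem~A, the module $V\otimes V'$ of $\SL(V)\times\SL(V')$, the vector
modules of orthogonal groups, a half-spin module of
$\operatorname{Spin}_{10}$, and a $27$-dimensional module of $E_6$.

\begin{theoremB}
Let $X=X_1\oplus\dots\oplus X_m$ be a sum of cominuscule $G$-modules, not
necessarily isomorphic. Then $\kk[X]^U$, graded by $T\times\mathbb G_m^m$,
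has a graded cluster structure whose seed $\Sigma$ admits a reddening
sequence.
\end{theoremB}

For $\nu=(2)$ the seed $\Sigma$ is mutation equivalent to $\Sigma_{\ell,m}$,
up to scalars and the overall sign of the exchange matrix
(Proposition~\ref{prop:compare}).

Theorem~\ref{thm:cone} describes the theta cone for every $X$ in Theorem~B.
For symmetric and exterior squares it takes the following form. Let
$\mathscr K_{(2)}$ be the cone of nonnegative $\ell\times\ell m$ matrices
$K=[K_1\mid\dots\mid K_m]$ with symmetric square blocks such that
\begin{equation}\label{eq:lattice}
 \sum_{q\le t}K_{i+1,q}\le\sum_{q<t}K_{i,q}
 \qquad(1\le i<\ell,\ 1\le t\le\ell m).
\end{equation}
Define $\mathscr K_{(1,1)}$ in the same way, but require the blocks to have
zero diagonal and omit the inequalities with $t\equiv i,i+1\pmod\ell$. A
\emph{lattice point} is an integral matrix whose blocks have even diagonal.

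\begin{theoremC}
Let $\nu=(2)$ or $(1,1)$, and let $\ell,m\ge2$. The leading monomials of the
variables of $\Sigma$ define an injective linear map $\Lambda$ such that
\[ \{\vartheta_g:\Lambda g\in\mathscr K_\nu\} \]
is a basis of $\cR_\nu(V,W)$. Every lattice point of $\mathscr K_\nu$ is
$\Lambda g$ for an integral $g$. Thus $b^\lambda_{\alpha,\nu}$ counts the
lattice points of $\mathscr K_\nu$ with row sums $\lambda$ in which the
entries of $K_r$ add up to $2\alpha_r$.
\end{theoremC}

There are $O(m\ell^2)$ inequalities, and no parity condition is needed.
Formula \eqref{eq:JT} remains an alternating sum: a positive rule for
$a^\lambda_{\mu,(2)}$ is not proved here. Remark~\ref{rem:ehrhart} shows that
the weight fibers of a single cone cannot give one.

\subsection{The construction and the obstruction}

We attach one new node to the Dynkin diagram of $G$ for each summand of $X$.
Then $X$ becomes a Schubert cell of a Kac--Moody group. We take invariants
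under one root subgroup at a time. After a sequence of mutations, the subgroup
moves only one frozen variable, and taking invariants amounts to deleting it.
The theta functions have distinct leading monomials, and valuative independence
reduces the computation of the cone to $\SL_2$.

Conversely, a graded cluster structure gives a Poisson bracket on
$\cR_\nu(V,W)$. We lift it to an $\SL(V)$-invariant bracket on the whole
symmetric algebra, whose Jacobiator is a multiple $c\phi$ of the Cartan
tensor. We then linearize at an extremal vector. The case $c=0$ is
incompatible with log-canonical coordinates. If $c\ne0$, only the modules of
Theorem~A and the adjoint module survive, and the adjoint module has too many
central elements.

\subsection{Relation to earlier work}

The case $\nu=(2)$ of Theorems~A and~B is due to Fan and Fei \cite{FF}, and
the case of copies of $V\otimes V'$ with $\dim V=\dim V'$ to Fei \cite{Fei}.
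A companion paper on the exterior square is cited in \cite{FF}. We have not
seen it, and we claim no priority for the existence of a cluster structure in
that case. Cluster structures on branching algebras are studied in
\cite{Francone}.

Section~\ref{sec:words} is a tool, and its ideas have earlier sources. The
seeds of words come from \cite{BFZ,GLS,Williams,GY,SW}. The procedure of
mutating, freezing and deleting is M\'enard's \cite{Menard}, extended to
Kac--Moody Richardson varieties by Bao and Ye \cite{BY}. The link between
Richardson varieties and unipotent invariants is due to Leclerc
\cite{Leclerc}. We include proofs because we need polynomial coefficients and
control of leading monomials. The inequalities \eqref{eq:lattice} are
lattice-word conditions familiar from crystals of matrices \cite{Kwon,JK}.
What is new in Theorem~C is that they define the theta cone.

Compatible Poisson brackets were introduced in \cite{GSV1}. Brackets with
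Jacobiator $c\phi$ are the quasi-Poisson structures of \cite{AKM}. Zwicknagl
\cite{Zwicknagl} classified the simple modules on which $\phi$ vanishes, which
is the case of the zero bracket in Proposition~\ref{prop:quasi}. The
quadratic bracket on the adjoint module appears in \cite{Donin}. To our
knowledge, the classification in Theorem~A is new.

\subsection{Organization}

Section~\ref{sec:cluster} collects facts on upper cluster algebras.
Sections~\ref{sec:words} and~\ref{sec:comin} prove Theorem~B, and
Section~\ref{sec:cone} proves Theorem~C. Sections~\ref{sec:lift}
and~\ref{sec:obstruction} prove the necessity in Theorem~A. The appendix
compares $\Sigma$ with $\Sigma_{\ell,m}$.

\section{Upper cluster algebras}\label{sec:cluster}

\subsection{Conventions}

The rows of an exchange matrix $(b_{kj})$ are indexed by the mutable
variables. All seeds have full row rank. Put $\hy_k=\prod_jx_j^{b_{kj}}$.
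Let $P_k$ be the sum of the numerator and the denominator of $\hy_k$, so that
$x_kx_k'=P_k$. Mutation at $k$ inverts $\hy_k$ and replaces $\hy_j$, for
$j\neq k$, by
\begin{equation}\label{eq:ymut}
 \hy_j\,\hy_k^{[b_{jk}]_+}(1+\hy_k)^{-b_{jk}}.
\end{equation}
Equivalently, in the monomial $\hy_j$ one replaces $x_k$ by $M/x_k'$, where
$M$ is the numerator of $\hy_k$ if $b_{jk}>0$ and its denominator if
$b_{jk}<0$.

Let $\cL_0$ be the ring of Laurent polynomials in the initial cluster with no
negative powers of frozen variables. Let $\cL_k$ be the corresponding ring
after mutation at $k$. By \cite{BFZ} and \cite[Theorem~3.11]{GSV2}, full rank
implies
\begin{equation}\label{eq:bound}
 \cU(\Sigma)=\cL_0\cap\bigcap_k\cL_k.
\end{equation}
An element of $\cL_0$ lies in $\cL_k$ exactly when, for every $n>0$, its
coefficient of $x_k^{-n}$ is divisible by $P_k^n$. In particular, cluster
variables are irreducible in $\cU(\Sigma)$.

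For a frozen index $f$, let $\Sigma\setminus f$ be obtained by freezing every
$k$ with $b_{kf}\ne0$ and then discarding $x_f$. We call this operation a
\emph{deletion}.

\begin{lemma}\label{lem:delete}
The seed $\Sigma\setminus f$ has full row rank, and $\cU(\Sigma\setminus f)$
consists of the elements of $\cU(\Sigma)$ whose Laurent expansions do not
involve $x_f$.
\end{lemma}

\begin{proof}
The remaining rows vanish in column $f$, so they stay independent. If
$b_{kf}\ne0$, the two terms of $P_k$ have different degrees in $x_f$, so no
nonzero multiple of $P_k$ is free of $x_f$. For an element free of $x_f$, the
condition at such a $k$ therefore says that no negative power of $x_k$ occurs.
The other conditions are unchanged.
\end{proof}

\subsection{Reddening sequences and theta functions}

The existence of a reddening sequence is preserved by mutation and by passage
to principal submatrices \cite{Muller,Qin,CaoLi}, and hence by deletion.

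\begin{theorem}[{\cite{GHKK}, \cite[Theorem~1.1]{CMMM}}]\label{thm:theta}
Let $\Sigma$ have full row rank and a reddening sequence.
\begin{enumerate}
\item The theta functions $\vartheta_g$, indexed by all integral exponent
vectors $g$, form a basis of the localization of $\cU(\Sigma)$ at the frozen
variables. Each is $x^g$ times a polynomial in the $\hy_k$ with constant
term~$1$.
\item Fix a cluster in the mutation class and an integral linear form on its
exponents. Let $\operatorname{val}F$ be the least value of the form on the
Laurent expansion of $F$. Then
$\operatorname{val}(\sum c_g\vartheta_g)=\min_{c_g\ne0}\operatorname{val}\vartheta_g$.
\end{enumerate}
\end{theorem}

By (2), $\cU(\Sigma)$ is spanned by the theta functions that it contains. So
is its subspace of elements that do not involve a given frozen variable in a
given cluster.

\section{Unipotent invariants and seeds of words}\label{sec:words}

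\subsection{The seed of a word}

Let $\widehat G$ be the simply connected Kac--Moody group of a symmetrizable
generalized Cartan matrix $a_{ij}=\langle\alpha_i^\vee,\alpha_j\rangle$,
$i,j\in I$. It has the usual subgroups $\hB,\hU,\hU^-$. In the $i$th copy of
$\SL_2$ put
\[ u_i(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
 \bar s_i=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad p_i(z)=u_i(z)\bar s_i. \]
Let $\eta_i$ be a highest-weight vector of the $i$th fundamental module, and
let $\Delta_i(g)$ be the coefficient of $\eta_i$ in $g\eta_i$. We use the
identity \cite[Theorem~1.17]{FZ}, \cite{Williams}
\begin{equation}\label{eq:FZ}
 \Delta_i(g)\Delta_i(\bar s_i^{-1}g\bar s_i)-\Delta_i(\bar s_i^{-1}g)\Delta_i(g\bar s_i)
 =\prod_{j\ne i}\Delta_j(g)^{-a_{ji}}.
\end{equation}

Fix a word $\mathbf i=(i_1,\dots,i_N)$ and put
$g_a=p_{i_1}(z_1)\cdots p_{i_a}(z_a)$. Order the monomials of
$\kk[z]=\kk[z_1,\dots,z_N]$ lexicographically with $z_N>\dots>z_1$. Let
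$\ini F\in\mathbb Z^N$ be the leading exponent of $F$, extended to rational
functions. Since $p_i(z)\eta_i=z\eta_i+\bar s_i\eta_i$ and $p_i(z)$ fixes the
other $\eta_j$, for $h\in\widehat G$ we have
\begin{equation}\label{eq:linear}
\begin{aligned}
 \Delta_j(hg_a)&=\Delta_j(hg_{a-1})\qquad(j\ne i_a),\\
 \Delta_{i_a}(hg_a)&\in z_a\Delta_{i_a}(hg_{a-1})+\kk[z_1,\dots,z_{a-1}].
\end{aligned}
\end{equation}

Let $a^-$ and $a^+$ be the previous and next positions with letter $i_a$. Put
\[ A_a=\Delta_{i_a}(g_a),\qquad \Pi_a=\prod_{j\ne i_a}\Delta_j(g_a)^{-a_{ji_a}}, \]
with $A_{a^-}=1$ if $a^-$ does not exist. By \eqref{eq:linear}, $\Pi_a$ is a
monomial in the $A_c$ with $c<a$. The seed $\Sigma_{\mathbf i}$ has variables
$A_a$. The index $a$ is mutable when $a^+$ exists, and then
\[ \hy_a=\frac{A_{a^-}\Pi_{a^+}}{A_{a^+}\Pi_a}. \]
This is the usual exchange matrix of a word, and it has a reddening sequence
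\cite[Section~4]{SW}. The last nonzero entry of row $a$ is $b_{a,a^+}=-1$.
Hence the matrix has full row rank and $\ini\hy_a<0$.

\begin{proposition}\label{prop:word}
We have $\kk[z]=\cU(\Sigma_{\mathbf i})$.
\end{proposition}

\begin{proof}
Put $i=i_a$ and $\dot A_a=\Delta_i(\bar s_i^{-1}g_a)$, with $\dot A_{a^-}=0$
if $a^-$ does not exist. Since $g_a\bar s_i\eta_i=-g_{a-1}\eta_i$, identity
\eqref{eq:FZ} reads
\begin{equation}\label{eq:wronski}
 \dot A_aA_{a^-}-A_a\dot A_{a^-}=\Pi_a.
\end{equation}
The polynomial $A_a$ is linear in $z_a$ with coefficient $A_{a^-}$. Assume
that the earlier $A_c$ are irreducible. If $a^-$ exists and $A_{a^-}$ divides
$A_a$, then it divides $\Pi_a$, which is impossible. So the $A_a$ are
pairwise nonassociate primes.

For mutable $a$, the identities \eqref{eq:wronski} at $a$ and $a^+$ give
\[ A_{a^+}\Pi_a+A_{a^-}\Pi_{a^+}=A_a(A_{a^-}\dot A_{a^+}-A_{a^+}\dot A_{a^-}). \]
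Thus $A_a'$ is a polynomial. It lies in $Mz_{a^+}+\kk[z_c:c<a^+]$, where
$A_{a^+}M$ is the denominator of $\hy_a$. The monomial $M$ involves only
mutable $A_c$ with $c<a$. In particular, $A_a\nmid A_a'$.

An element of $\cL_0$ has poles only along the mutable $A_a$, and an element
of $\cL_a$ has no pole along $A_a$. Hence
$\cU(\Sigma_{\mathbf i})\subseteq\kk[z]$. Conversely, solving successively
for $z_1,z_2,\dots$ shows that $\kk[z]\subseteq\cL_0$. The same argument
works in $\cL_a$ if $A_a'$ is used to solve for $z_{a^+}$.
\end{proof}

\subsection{Removing the first letter}

Let $1=a_1<\dots<a_s$ be the positions of the letter $i_1$. Write
$X_t=A_{a_t}$, and abbreviate $\Pi_{a_t}$ to $\Pi_t$. Mutate
$X_1,\dots,X_{s-1}$ in this order. Call the new variables $Y_2,\dots,Y_s$,
and put $Y_1=1$.

\begin{lemma}\label{lem:shift}
After $t-1$ mutations we have
\begin{equation}\label{eq:shift}
 \hy(X_t)=\frac{\Pi_{t+1}}{Y_tX_{t+1}}\quad(t<s),\qquad
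 \hy(Y_t)=\frac{Y_{t-1}X_t}{\Pi_t}\quad(t>1).
\end{equation}
At the end, deleting $X_s$ and placing $Y_t$ at position $a_t$ gives the
frozen set and the exchange matrix of the word $(i_2,\dots,i_N)$.
\end{lemma}

\begin{proof}
We prove \eqref{eq:shift} by induction on $t$, together with three further
statements.
\begin{itemize}
\item $\hy(Y_r)=Y_{r-1}\Pi_{r+1}/(Y_{r+1}\Pi_r)$ for $1<r<t$.
\item $\hy(X_r)$ is unchanged for $r>t$.
\item The monomials $\hy_c$ of the other letters arise from the initial ones
by $X_r\mapsto Y_r$ for $r\le t$ and $X_r\mapsto X_rY_t/X_t$ for $r\ge t$.
\end{itemize}
Initially such a $\hy_c$ involves the $X$'s only through a nonnegative power
of one ratio $X_{r'}/X_r$ with $r\le r'$. So the statements hold for $t=1$,
and at stage $t$ the exponent of $X_t$ in $\hy_c$ is nonpositive. Mutation at
$X_t$ therefore replaces $X_t$ there by $Y_tX_{t+1}/Y_{t+1}$. In $\hy(Y_t)$
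and $\hy(X_{t+1})$ it replaces $X_t$ by $\Pi_{t+1}/Y_{t+1}$. This gives the
statements for $t+1$. For $t=s$, the variable $X_s$ occurs only in
$\hy(Y_s)$.
\end{proof}

\subsection{Invariants}

Let $J\subseteq I$ be of finite type, with Weyl group $W_J$, longest element
$w_J$ and maximal unipotent subgroup $U_J\subseteq\hU$. Suppose that $U_J$
acts algebraically on $\kk^N$ so that
\begin{equation}\label{eq:action}
 u\,g_a(z)\hU=g_a(uz)\hU\qquad(u\in U_J,\ 1\le a\le N).
\end{equation}
Put $v_0=1$. If $i_n\in J$ and $v_{n-1}s_{i_n}>v_{n-1}$, call $n$
\emph{removed} and put $v_n=v_{n-1}s_{i_n}$. Otherwise call $n$ \emph{kept}
and put $v_n=v_{n-1}$.

\begin{lemma}\label{lem:chamber}
For all $j\in I$ and $a\ge n$, the polynomial $\Delta_j(\bar v_n^{-1}g_a)$ is
nonzero. For $a=n$ it is $U_J$-invariant.
\end{lemma}

\begin{proof}
The group $U'=\bar w_J\hU^-\bar w_J^{-1}$ contains $U_J$. We claim that
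$g_n\in U'\bar v_n\hB$ over the field $\kk(z_1,\dots,z_n)$. By induction,
$g_n\in U'\bar v_{n-1}p_i(z')\hB$, where $i=i_n$ and $z'$ is a nonconstant
affine function of $z_n$. If $n$ is removed, then $v_{n-1}\alpha_i$ is a root
of $U'$, and $u_i(z')$ is absorbed in $U'$. If $n$ is kept, then
$-v_{n-1}\alpha_i$ is a root of $U'$, and $p_i(z')\in\hU_{-\alpha_i}\hB$
because $z'\ne0$. This proves the claim.

The group $\bar v_n^{-1}U'\bar v_n$ is a Weyl conjugate of $\hU^-$, so
$\Delta_j$ equals $1$ on it. Thus $g_n=u'\bar v_nb$ implies
$\Delta_j(\bar v_n^{-1}g_n)=\Delta_j(b)$. This is nonzero and independent of
$u'$, hence invariant by \eqref{eq:action}. For $a>n$ use \eqref{eq:linear}.
\end{proof}

\begin{theorem}\label{thm:invariants}
We have $\kk[z]^{U_J}=\cU(\Sigma)$ for a seed $\Sigma$ obtained from
$\Sigma_{\mathbf i}$ by mutations and one deletion for each removed position.
Its variables $x_a$ are indexed by the kept positions, the largest variable
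occurring in $x_a$ is $z_a$, and $\ini\hy_a<0$ for every mutable $a$.
\end{theorem}

\begin{proof}
Let $U(v)\subseteq U_J$ be the subgroup with roots
$\{\beta>0:v^{-1}\beta<0\}$. Let $K_n$ be the field of $U_J$-invariant
elements of $\kk(z_1,\dots,z_n)$. We construct seeds $\Sigma_n$, indexed by
the kept positions $a\le n$ and all positions $a>n$, such that:
\begin{enumerate}
\item $\cU(\Sigma_n)=\kk[z]^{U(v_n)}$;
\item $x_a\in K_n$ for $a\le n$, and
$x_a\in K_n^\times\Delta_{i_a}(\bar v_n^{-1}g_a)$ for $a>n$;
\item on the positions $a>n$, the frozen set and the exchange matrix are those
of $(i_{n+1},\dots,i_N)$;
\item $\ini\hy_a<0$ for every mutable $a$.
\end{enumerate}
Take $\Sigma_0=\Sigma_{\mathbf i}$. If $n+1$ is kept, take
$\Sigma_{n+1}=\Sigma_n$; property (2) follows from Lemma~\ref{lem:chamber}.

Suppose that $n+1$ is removed, and put $i=i_{n+1}$. The root subgroup
$u(t)=\bar v_nu_i(t)\bar v_n^{-1}$ normalizes $U(v_n)$, and the two groups
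generate $U(v_{n+1})$. Let $\deg F$ be the degree of $F(u(t)z)$ in $t$. By
\eqref{eq:action},
\[ \Delta_j\bigl(\bar v_n^{-1}g_a(u(t)z)\bigr)
 =\Delta_j(\bar v_n^{-1}g_a)+\delta_{ij}\,t\,\Delta_i(\bar v_{n+1}^{-1}g_a). \]
Let $X_1,\dots,X_s$ be the variables at the positions $n+1=a_1<\dots<a_s$ with
letter $i$. By (2) and Lemma~\ref{lem:chamber} they have degree one, with
leading coefficients
$\dot X_r\in K_n^\times\Delta_i(\bar v_{n+1}^{-1}g_{a_r})$. All other
variables have degree zero.

Mutate $X_1,\dots,X_{s-1}$. Mutation commutes with restriction to the
positions $a>n$, so Lemma~\ref{lem:shift} gives
\[ X_rY_{r+1}=c_rY_rX_{r+1}+c_r'\Pi_{r+1}. \]
Here $c_r,c_r'\in K_n^\times$, and $\Pi_{r+1}$ is a monomial in variables of
degree zero. By induction $\deg Y_{r+1}=0$, and
$\dot X_rY_{r+1}=c_rY_r\dot X_{r+1}$. Hence
\[ Y_r\in K_n^\times\dot X_r/\dot X_1\subseteq K_{n+1}^\times\Delta_i(\bar v_{n+1}^{-1}g_{a_r}). \]
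Now $u(t)$ moves only the frozen variable $X_s$. So an element of
$\cU(\Sigma_n)$ is invariant exactly when it does not involve $X_s$. Delete
$X_s$, place $Y_r$ at position $a_r$, and call the result $\Sigma_{n+1}$.
Lemma~\ref{lem:delete} gives (1), and Lemma~\ref{lem:shift} gives (3).
Property (2) holds for the letters $j\ne i$ because
$\Delta_j(\bar s_i^{-1}h)=\Delta_j(h)$.

For (4) use \eqref{eq:ymut}. If $\ini\hy_k<0$, mutation at $k$ adds
$[b_{jk}]_+\ini\hy_k$ to $\ini\hy_j$. So only the rows of the $Y_r$ need
attention. Let $\epsilon_r<0$ be $\ini\hy(X_r)$ in $\Sigma_n$. When $X_r$ is
mutated, this exponent has become $\epsilon_1+\dots+\epsilon_r$. By
\eqref{eq:shift}, that mutation changes $\ini\hy(Y_r)$ from
$-(\epsilon_1+\dots+\epsilon_{r-1})$ to $\epsilon_r$. The last variable $Y_s$
is frozen by the deletion. This proves (4).

Put $\Sigma=\Sigma_N$. Its variables are $U_J$-invariant, so
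$\kk[z]^{U(v_N)}=\kk[z]^{U_J}$. The variable at a kept position $a$ is that
of $\Sigma_{a-1}$, so its largest variable is $z_a$ by (2) and
\eqref{eq:linear}.
\end{proof}

\section{Sums of cominuscule modules}\label{sec:comin}

Let $J$ be the Dynkin diagram of $G$. A cominuscule module comes from a finite
Dynkin diagram $J\sqcup\{o\}$ in which $\alpha_o$ has coefficient at most one
in every root. It is the product of the root subgroups with coefficient one.
The node $o$ is joined either to at most one node, or by simple edges to two
components of type $A$.

\begin{proof}[Proof of Theorem~B]
We build a diagram $I$ inductively, together with subdiagrams $J_r$ identified
with $J$. Put $J_0=J$. Join a new node $o_r$ to $J_{r-1}$ as prescribed by
$X_r$, and to no other node. Then $I_r=J_{r-1}\sqcup\{o_r\}$ is of finite
type. Put $w_r=w_{J_{r-1}}w_{I_r}$. The element $w_r^{-1}$ maps the simple
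roots of $J_{r-1}$ to simple roots of $I_r$, and these form $J_r$. The
positive roots that $w_r^{-1}$ makes negative are the roots of $X_r$. The
diagram $I$ is symmetrizable: give all simple roots in the type $A$ components
of $J$ the same length, and note that $w_r$ preserves lengths.

Let $\mathbf i$ be the concatenation of reduced words for $w_1,\dots,w_m$,
which we call its blocks. Put $w_{(a)}=s_{i_1}\cdots s_{i_a}$ and
$\beta_a=w_{(a-1)}\alpha_{i_a}$. The roots $\beta_a$ of block $r$ define an
abelian group $N_r$. Since $w_1\cdots w_{r-1}$ maps $J_{r-1}$ to $J$, the
subgroup $\widehat G_J$ normalizes $N_r$ and acts on it as on $X_r$. Moving
the $\bar s_i$ to the right gives
\[ g_N(z)=n_1\cdots n_m\,\bar s_{i_1}\cdots\bar s_{i_N},\qquad n_r\in N_r. \]
Here $z_a$ is the coordinate along the root $\beta_a$. We thus identify
$\kk[z]$ with $\kk[X]$.

Let $a$ lie in block $r$. The element $w_{(a)}^{-1}$ keeps positive both the
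later roots of that block and the roots of $U_J$. Hence
$g_a\hU=n_1\cdots n_r\bar s_{i_1}\cdots\bar s_{i_a}\hU$, and
\eqref{eq:action} holds for the linear action of $U=U_J$ on $X$.
Theorem~\ref{thm:invariants} gives $\kk[X]^U=\cU(\Sigma)$. Full rank and the
reddening sequence are inherited from $\Sigma_{\mathbf i}$.

It remains to check the grading. Each $A_a$ is homogeneous for
$\deg z_c=\beta_c$. The roots of block $r$ lie in
$\delta_r+\sum_{j\in J}\mathbb Z\alpha_j$, where
$\delta_r=w_1\cdots w_{r-1}\alpha_{o_r}$. The root $\delta_r$ is
$\alpha_{o_r}$ plus a combination of earlier simple roots. So the $\delta_r$
and the $\alpha_j$, $j\in J$, are linearly independent, and the
$T\times\mathbb G_m^m$-weight of $z_c$ is a linear function of $\beta_c$.
Thus $A_a$ is a weight vector. It divides its exchange binomial but neither
term, so the binomial is homogeneous. Mutations and deletions preserve
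homogeneity.
\end{proof}

This also proves the sufficiency in Theorem~A.

\section{The theta cone}\label{sec:cone}

Fix $i\in J$, with root subgroup $U_i$ and Chevalley generators $e,f$. The
coordinates $z_a$ split into $\alpha_i$-strings $S=(y_0,\dots,y_d)$, where
$d\le2$, $ey_0=0$ and $ey_j\in\kk^\times y_{j-1}$. If $\beta+\alpha_i$ is an
inversion of a prefix of a block and $\beta$ is a root of that block, then so
is $\beta$, because $\alpha_i$ is not. Hence $y_0<y_1<y_2$.

Order the strings with $d\ge1$ by their elements $y_1$. Then the variables
$y_j$, $j\ge1$, of one string all precede those of the next string. This
needs checking only for $d=2$. For an odd orthogonal vector module, such a
string is the only nontrivial one in its block. For a symmetric matrix
$(c_{ab})$, the variables in question are $c_{i+1,1}<\dots<c_{i+1,\ell}$, and
the string of length three contains $c_{i+1,i}$ and $c_{i+1,i+1}$.

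For $k\in\mathbb R^N$, let $k_j(S)$ be its coordinate at $y_j$, and put
\[ n(S)=\sum_{S'<S}\ \sum_j\bigl(d(S')-2j\bigr)k_j(S'). \]
Let $\mathscr K_i\subseteq\mathbb R_{\ge0}^N$ be defined by
\begin{equation}\label{eq:string}
 k_1(S)\le n(S)\quad(d\ge1),\qquad k_1(S)+2k_2(S)\le n(S)+2k_0(S)\quad(d=2).
\end{equation}

\begin{lemma}\label{lem:sl2}
The leading exponents of $\kk[X]^{U_i}$ are the integral points of
$\mathscr K_i$.
\end{lemma}

\begin{proof}
The invariants are graded by the degree in each string. Within a graded piece,
monomials are compared by their exponents of the $y_j$ with $j\ge1$, beginning
with the last string. Strings with $d=0$ play no role. We use induction on
the number of the other strings. Let $S$ be the last one.

Choose a basis of the invariants in the earlier strings that consists of
multihomogeneous weight vectors $F$ with distinct leading monomials. Let $F$
have weight $n$. The highest-weight vectors in the tensor product of
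$\langle F,fF,\dots,f^nF\rangle$ with $\kk[S]$ are
\[ FP+\sum_{j=1}^nc_j\,(f^jF)(e^jP),\qquad P\in\kk[S],\quad e^{n+1}P=0, \]
for suitable constants $c_j$. For homogeneous $P$ the leading exponent is
$\ini F+\ini P$. It remains to find the leading exponents of $\ker e^{n+1}$.

For $d=1$ they are given by $k_1\le n$. For $d=2$ let $\delta$ be the
discriminant, whose leading monomial is $y_0y_2$. The elements
$y_0^ay_1^by_2^c\delta^j$ with $ac=0$ form a basis of $\kk[S]$. The largest
power of $e$ that does not kill such an element is $b+2c$. These numbers are
distinct for basis elements of the same degree and weight. So the kernel is
spanned by the basis elements with $b+2c\le n$, that is, with
$k_1+2[k_2-k_0]_+\le n$.
\end{proof}

Put $\mathscr K=\mathbb R^N_{\ge0}\cap\bigcap_{i\in J}\mathscr K_i$ and
$\Lambda g=\sum_ag_a\ini x_a$, where the $x_a$ are the variables of $\Sigma$.

\begin{theorem}\label{thm:cone}
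The map $\Lambda$ is injective, and $\{\vartheta_g:\Lambda g\in\mathscr K\}$
is a homogeneous basis of $\kk[X]^U$. Its leading exponents $\Lambda g$ are
exactly the integral points of $\mathscr K$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:invariants}, $\Lambda$ is injective and $\ini\hy_a<0$.
Hence $\ini\vartheta_g=\Lambda g$, and the theta functions of $\Sigma$ have
distinct leading exponents. The same is true for $\Sigma_{\mathbf i}$.

Apply Theorem~\ref{thm:invariants} with $\{i\}$ in place of $J$. There is at
most one removed position. So $\kk[X]^{U_i}$ is either $\kk[X]$ or the set of
elements free of one frozen variable in some cluster of $\Sigma_{\mathbf i}$.
By Theorem~\ref{thm:theta}, it is spanned by a subset of the theta basis of
$\kk[X]$. Since one basis serves all $i$, the set of leading exponents of
$\kk[X]^U=\bigcap_i\kk[X]^{U_i}$ is the intersection of the sets for the
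individual $i$. By Lemma~\ref{lem:sl2}, this is $\mathscr K\cap\mathbb Z^N$.

Finally, the theta functions of $\Sigma$ that lie in $\kk[X]^U$ form a basis
of it. So their leading exponents exhaust this set.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Record the exponent of an off-diagonal entry $c_{ab}$ of the $r$th matrix in
both $(K_r)_{ab}$ and $(K_r)_{ba}$. Record twice the exponent of $c_{aa}$ in
$(K_r)_{aa}$. For $q\ne i,i+1$, the string $(c_{iq},c_{i+1,q})$ gives
\eqref{eq:lattice} at column $q$ of the block. In the symmetric case, the
string $(c_{ii},c_{i,i+1},c_{i+1,i+1})$ gives \eqref{eq:lattice} at columns
$i$ and $i+1$. In the skew case, $c_{i,i+1}$ is a string with $d=0$, and its
contributions to the two sides cancel. Apply Theorem~\ref{thm:cone}.
\end{proof}

\begin{remark}\label{rem:ehrhart}
The $\SL_3$-invariants of two ternary quadratic forms are freely generated by
the coefficients of the binary cubic $\det(xC_1+yC_2)$. Hence
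$a^{(8s,8s,8s)}_{(7s,5s),(2)}$ is the multiplicity of $\mathbf S_{(7s,5s)}$ in
$\Sym^{4s}(\Sym^3\kk^2)$. This equals $\lfloor s/3\rfloor+1$ for even $s$ and
$\lfloor s/3\rfloor$ for odd $s$. As Kahle and Micha\l ek observed \cite{KM},
the values $0$ at $s=1$ and $-1$ at $s=-1$ violate Ehrhart reciprocity. So for
$\ell\ge3$ and $m\ge2$, the numbers $a^\lambda_{\mu,(2)}$ do not count the
lattice points in the linear weight fibers of any rational polyhedral cone.
\end{remark}

\section{Lifting a compatible Poisson bracket}\label{sec:lift}

In this section and the next, $G=\SL(V)$, with Borel subgroup $B=TU$ and Lie
algebras $\fg,\mathfrak b,\ft,\fu$. We assume that $m\ge2$ and that
$M=\mathbf S_\nu V$ is not in the list of Theorem~A. Put
\[ E=M\otimes W=M_1\oplus\dots\oplus M_m,\qquad X=E^*,\qquad \cR=\kk[X]^U. \]
We use two facts from \cite{AVE}; see also \cite{PV}. If $\dim M>\dim G$,
the generic stabilizer in $M^*$ is finite. Otherwise $M$ is the adjoint
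module with $\ell\ge3$, or, up to duality, $\bigwedge^3V$ with
$\ell\in\{6,7,8\}$. In all cases
\begin{equation}\label{eq:dim}
 \dim M>\ell^2/2.
\end{equation}

\subsection{The free locus}

\begin{lemma}\label{lem:codim}
The set $Z\subset X$ of points killed by some nonzero $\xi\in\fu$ has
codimension at least four.
\end{lemma}

\begin{proof}
We may take $m=2$. Suppose first that the generic stabilizer in $M^*$ is
finite. It suffices to show that the analogous set in $M^*$ has no component
$Z'$ of codimension one. The set $GZ'$ is irreducible and not dense, so $Z'$
is $G$-stable and is defined by an invariant. Generic orbits are closed by
Popov's criterion \cite{PV}, so $\Sym M$ contains a highest-weight vector $F$
of regular weight. After dividing by a power of the invariant, we have
$F(p)\ne0$ for some $p\in Z'$. Evaluation at $p$ is then a vector with nonzero
lowest component in a simple module of regular weight. No nonzero element of
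$\fu$ kills such a vector, a contradiction.

In the other cases we stratify $\fu\setminus0$. A stratum of dimension $n$
whose elements have rank at least $\rho$ on $M$ contributes codimension at
least $2\rho-n$. For the adjoint module use the nilpotent orbits $O$; then
$n\le\rho=\dim O$ and $\dim O\ge4$. For $\bigwedge^3V$ use the strata where
$\xi$ has rank $1$, rank $2$, or rank at least $3$ on $V$. Such a $\xi$
degenerates to a square-zero matrix of rank $1$, $2$ or $3$. This gives the
following values.
\[
\begin{array}{c|c|c|c}
 &\ell=6&\ell=7&\ell=8\\\hline
 \rho&6,\ 8,\ 11&10,\ 14,\ 17&15,\ 22,\ 26\\
 n&5,\ 9,\ 15&6,\ 11,\ 21&7,\ 13,\ 28
\end{array}
\]
In each case $2\rho-n\ge4$.
\end{proof}

On $X^\circ=X\setminus Z$, the vector fields from $\fu$ span a trivial
subbundle of the tangent bundle. Let $\mathcal T$ be the quotient bundle. Its
rank is $d=\dim\cR$.

\begin{lemma}\label{lem:regular}
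Every alternating $n$-derivation of $\cR$ is given by a regular section of
$\bigwedge^n\mathcal T$.
\end{lemma}

\begin{proof}
The differentials of $\cR$ generically span $\mathcal T^*$, so we obtain a
$U$-invariant rational section. A polar divisor is $U$-stable, hence is
defined by a prime $h\in\cR$. Since $h\kk[X]\cap\cR=h\cR$, there are
$F_1,\dots,F_{d-1}\in\cR$ that are algebraically independent on this divisor.
At its generic point, $dh,dF_1,\dots,dF_{d-1}$ form a frame of
$\mathcal T^*$. The section has regular values on this frame, so there is no
pole.
\end{proof}

\subsection{Invariant polyvector fields}

Let $\cV_n$ be the $G$-module of $T_W$-invariant polynomial $n$-vector fields
on $X$. Thus $\cV_0=\kk$, $\cV_1=\bigoplus_r\End M_r$ and $\cV_1^G=\ft_W$.
Put $\overline\cV_n=\cV_n/(\fu\wedge\cV_{n-1})$.

Give $\fg$ the trace form. For $x\in E$ define $\mu(x):X\to\fg$ by
$(\mu(x),\xi)=\xi x$. The line $(\bigwedge^3\fg)^G$ gives the \emph{Cartan
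tensor}
\[ \phi(x,y,z)=\bigl(\mu(x),[\mu(y),\mu(z)]\bigr). \]

By Lemma~\ref{lem:codim}, $H^0(X^\circ,\mathcal O)=\kk[X]$ and
$H^1(X^\circ,\mathcal O)=H^2(X^\circ,\mathcal O)=0$. Take $T_W$-invariant
sections in the Koszul resolution of $\bigwedge^n\mathcal T$. We find that
\begin{equation}\label{eq:koszul}
 0\to\Sym^n\fu\to\Sym^{n-1}\fu\otimes\cV_1\to\dots\to\cV_n\to
 H^0\bigl(X^\circ,\textstyle\bigwedge^n\mathcal T\bigr)^{T_W}
\end{equation}
is exact for $n\le3$, and that the last map is onto for $n\le2$.

\begin{lemma}\label{lem:cohomology}
\leavevmode
\begin{enumerate}
\item $\overline\cV_1^B=\ft\oplus\ft_W$.
\item $\overline\cV_2^B$ is spanned by $\cV_2^G$ and $\ft\wedge(\ft\oplus\ft_W)$.
\item $(\fu\wedge\cV_2)^B\subseteq\kk\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cotangent bundle of $G/B$ has cohomology $\ft$, concentrated in degree one
\cite{Bott}. So for every $G$-module $Q$,
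\begin{equation}\label{eq:bott}
 Q^B=Q^G,\qquad(\fu\otimes Q)^B=0,\qquad H^1(B,\fu\otimes Q)=\ft\otimes Q^G.
\end{equation}
The last isomorphism is the connecting map of
$0\to\fu\to\mathfrak b\to\ft\to0$.

For $n\le2$ the map $\bigwedge^n\fg\to\cV_n$ is injective; for $n=2$ look at
the component in $\End M_1\otimes\End M_2$. Let $Q_n$ be the cokernel, so
$Q_0=0$. The zero weight space of $\bigwedge^n(\fg/\fu)$ is $\bigwedge^n\ft$.
Thus (1) follows from $0\to\fg/\fu\to\overline\cV_1\to Q_1\to0$.

For (2), compare the resolution \eqref{eq:koszul} of $\overline\cV_2$ with the
Koszul resolution of $\bigwedge^2(\fg/\fu)$. The quotient complex is
$[\fu\otimes Q_1\to Q_2]$, in degrees $-1$ and $0$. Let $\mathbb H$ be its
zeroth $B$-hypercohomology. There are exact sequences
\[ \textstyle\bigwedge^2\ft\to\overline\cV_2^B\to\mathbb H,\qquad
 Q_2^G\to\mathbb H\to H^1(B,\fu\otimes Q_1)=\ft\otimes\ft_W. \]
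The space $\cV_2^G$ maps onto $Q_2^G$, and $\ft\wedge\ft_W$ maps onto
$\ft\otimes\ft_W$. This proves (2).

For (3), compare the resolutions of $\fu\wedge\cV_2$ and
$\fu\wedge\bigwedge^2\fg$. The $B$-invariants of the latter module lie in
$(\bigwedge^3\fg)^G$. The quotient complex is
$[\Sym^2\fu\otimes Q_1\to\fu\otimes Q_2]$. By \eqref{eq:bott}, it suffices to
show that both maps in
\[ H^1(B,\Sym^2\fu\otimes Q_1)\to H^1(B,\fu\otimes\fg\otimes Q_1)\to H^1(B,\fu\otimes Q_2) \]
are injective.

The kernel of the first map is a quotient of $((\fu\wedge\fg)\otimes Q_1)^B$.
This vanishes, because $\fu\wedge\fg$ contains no nonzero $G$-submodule of
$\bigwedge^2\fg$. Indeed, if $\theta$ is the highest root, the lowest weights
of the constituents of $\bigwedge^2\fg$ are $-\theta$ and, for $\ell\ge3$,
$-2\theta+\alpha_1$ and $-2\theta+\alpha_{\ell-1}$. None is a weight of
$\fu\wedge\fg$.

The second map is $\ft$ tensored with $(\fg\otimes Q_1)^G\to Q_2^G$. Lift an
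element of its kernel to an invariant
$\sum_a\xi_a\otimes\eta_a\in\fg\otimes\cV_1$, where $(\xi_a)$ is a basis of
$\fg$. Then $\sum_a\xi_a\wedge\eta_a\in(\bigwedge^2\fg)^G=0$. For $r\ne s$
this gives
\[ \sum_a\xi_a\otimes\eta_a^{(s)}=\sum_a\eta_a^{(r)}\otimes\xi_a
 \quad\text{in }\End M_r\otimes\End M_s. \]
Both sides therefore lie in $(\fg\otimes\fg)^G$ and are the same multiple of
the Casimir tensor. Hence each $\eta_a$ lies in the diagonal copy of $\fg$,
and the element was zero.
\end{proof}

\subsection{Consequences of a cluster structure}

A \emph{bracket} is an alternating biderivation. Its \emph{Jacobiator} is
$\{x,\{y,z\}\}+\{y,\{z,x\}\}+\{z,\{x,y\}\}$.

\begin{proposition}\label{prop:lift}
Suppose that $\cR$ has a graded cluster structure. Then there are at most
$m+\ell-1$ frozen variables, and one of them has nonzero $T$-weight.
Moreover, $\kk[X]$ has a $G\times T_W$-invariant bracket such that:
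\begin{enumerate}
\item its Jacobiator is $c\phi$ for some $c\in\kk$;
\item no two elements of the fraction field of $\cR$ have bracket $1$;
\item every $F\in\cR$ with $\{F,\cR\}=0$ is a polynomial in the frozen
variables.
\end{enumerate}
These properties, and the value of $c$, persist if an element of
$\bigwedge^2\ft_W$ is added to the bracket.
\end{proposition}

\begin{proof}
Each vector $\xi$ in the kernel of the exchange matrix gives a derivation
$\sum\xi_ax_a\partial_a$. It preserves the weights and all the rings in
\eqref{eq:bound}. The dimension of the kernel is the number of frozen
variables. Lemmas~\ref{lem:regular} and~\ref{lem:cohomology}(1) bound it by
$m+\ell-1$.

Let $\omega$ be the contraction of a constant volume form on $X$ with a basis
of $\fu$. It generates $\bigwedge^d\mathcal T^*$, is $U$-invariant, and has
weight $2\rho$, the sum of the positive roots. Write
\[ dx_1\wedge\dots\wedge dx_d=F\prod_{k\text{ mutable}}x_k\cdot\omega. \]
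Then $F\prod x_k\in\cR$, so $F\in\cL_0$. A mutation changes $F$ only by a
sign, so $F\in\cR$ by \eqref{eq:bound}. Its weight is the sum of the frozen
weights minus $2\rho$, and it must be dominant. So some frozen weight is
nonzero.

Since the seed has full rank, there is a Poisson bracket
$\{x_a,x_b\}=\Omega_{ab}x_ax_b$ with
\begin{equation}\label{eq:compatible}
 \{\hy_k,x_j\}=\delta_{kj}D_k\,\hy_kx_j,\qquad D_k\ne0;
\end{equation}
see \cite{GSV1}. The adjacent clusters are log-canonical too, so the bracket
preserves $\cR$. By Lemmas~\ref{lem:regular} and~\ref{lem:cohomology}(2), it
comes from $\cV_2^G$ once an element of $\bigwedge^2(\ft\oplus\ft_W)$ is
subtracted. The cluster variables are weight vectors and the $\hy_k$ have
weight zero. So such a subtraction keeps the bracket log-canonical and
preserves \eqref{eq:compatible}.

The Jacobiator of the lift vanishes on $\cR$. It lies in $\fu\wedge\cV_2$ by
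\eqref{eq:koszul}, and Lemma~\ref{lem:cohomology}(3) gives (1). Property (2)
holds in every log-canonical field \cite{GL,MO}: in iterated Laurent series,
no bracket has a nonzero constant term. Property (3) follows from
\eqref{eq:compatible}. Finally, $\ft_W$ is abelian and preserves the bracket,
so adding an element of $\bigwedge^2\ft_W$ does not change the Jacobiator.
\end{proof}

\section{The obstruction}\label{sec:obstruction}

We keep the notation of Section~\ref{sec:lift} and suppose that $\cR$ has a
graded cluster structure. Fix a bracket as in Proposition~\ref{prop:lift}. It
preserves each $\Sym M_r$. For $r\ne s$, the bracket of $M_r$ with $M_s$ is
given by a tensor $R_{rs}\in(\End M_r\otimes\End M_s)^G$. Let $v_r\in M_r$ be
a highest-weight vector, let $f_i$ be the lowering operators, and put
$d_i=\nu_i-\nu_{i+1}$.

\subsection{Linearization at an extremal vector}

Put $v=v_1$. Let $p\in X$ take the value $1$ on $v$ and vanish on all other
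weight spaces of $E$. The functions $\{x,y\}$, $x,y\in E$, vanish at $p$,
because $2\nu$ is not a weight of $\bigwedge^2M$. So they vanish on the orbit
$Gp$. Put
\[ [x,y]=d_p\{x,y\}\in E,\qquad\tau(x)=\mu(x)(p)\in\fg,\qquad
 N=\ker\tau,\qquad\Theta=[v,\cdot]. \]
Then $[E,E]\subseteq N$, and $\Theta$ preserves weights. Since $f_ip=0$, each
$f_i$ is a derivation of $[\ ,\ ]$ and commutes with $\tau$. A weight vector of
$M_1$ lies in $N$ unless its weight is $\nu$ or differs from $\nu$ by a root.

\begin{lemma}\label{lem:theta}
On $N$ we have $[\Theta,[\Theta,f_i]]=c\,d_i^2f_i$. If $c=0$, this holds on
all of $E$.
\end{lemma}

\begin{proof}
Differentiating the Jacobiator at $p$ gives
\[ \sum_{\rm cyclic}[x,[y,z]]=c\sum_{\rm cyclic}[\tau x,\tau y]\,z. \]
Take $x=v$ and $y=f_iv$. The element $h=\tau v\in\ft$ is dual to $\nu$, and
$\tau y=[f_i,h]=d_if_i$. We have $[v,y]=0$, since $N\cap M_1$ has no nonzero
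vector of weight $\nu-\alpha_i$. Also $[y,\cdot]=[f_i,\Theta]$. If $\tau z=0$
or $c=0$, the identity becomes $[\Theta,[f_i,\Theta]]z=-c\,d_i^2f_iz$.
\end{proof}

\subsection{The Jacobiator does not vanish}

\begin{proposition}\label{prop:czero}
We have $c\ne0$.
\end{proposition}

\begin{proof}
Suppose that $c=0$. Add an element of $\bigwedge^2\ft_W$ to make all
$\{v_r,v_s\}$ zero. By Lemma~\ref{lem:theta}, the semisimple part of $\Theta$
commutes with every $f_i$. It kills every $v_s$, so it is zero. Thus $\Theta$
is nilpotent.

The derivation $H=v^{-1}\{v,\cdot\}$ preserves the weight spaces of
$\kk[X][v^{-1}]$, which are finite-dimensional. Let $\mathfrak m$ be the ideal
generated by the weight vectors of $E$ other than the multiples of $v$. Then
$Hv=0$, and $H$ acts by $\Theta$ on $\mathfrak m/\mathfrak m^2$. So $H$ is
locally nilpotent. If $H$ were nonzero on $\cR[v^{-1}]$, that ring would
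contain an $F$ with $H^2F=0\ne HF$. Then $\{v,F/(v\,HF)\}=1$, contrary to
Proposition~\ref{prop:lift}(2).

Hence $\{v,\cdot\}$ kills $\cR$. It is therefore $\sum n_\beta e_\beta$, where
the $e_\beta$ form a basis of $\fu$ and the $n_\beta$ are regular on
$X^\circ$. By degree, $n_\beta\in M_1$. Since $v$ generates $M_1$, we get
$R_{1s}\in\End M_1\otimes\fg$. The same argument for $v_s$ gives
$R_{1s}\in\fg\otimes\End M_s$. So $R_{1s}$ is a multiple of the Casimir
tensor, and $\{v_1,v_s\}=0$ forces $R_{1s}=0$. Thus all $n_\beta$ vanish and
$M_1$ is central. The same holds for every $M_r$, so the bracket is zero.

By Proposition~\ref{prop:lift}, all variables are then frozen, and
$m\dim M-\binom\ell2\le m+\ell-1$. Since $m\ge2$, this gives
$\dim M\le(\ell^2+\ell+2)/4$, contrary to \eqref{eq:dim}.
\end{proof}

We now rescale the bracket so that $c=1$.

\subsection{Brackets on one copy}

\begin{proposition}\label{prop:quasi}
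Let $M$ be any simple $\SL(V)$-module. If $\Sym M$ has an invariant quadratic
bracket with Jacobiator $\phi$, then $M$ is in the list of Theorem~A or is the
adjoint module.
\end{proposition}

\begin{proof}
The proof of Lemma~\ref{lem:theta} applies with $E=M$.

\smallskip\noindent\emph{Step 1: faces.}
Suppose that $d_i\ge2$. For a set $L\ni i$ of nodes, let $M'$ be the module
generated by $v$ over the corresponding Levi subgroup. By weights,
$\{M',M'\}\subseteq\Sym^2M'$. Assume that $M'\otimes M'$ is multiplicity
free. Then $\{M',M'\}=0$, so $\Theta$ vanishes on $M'$. By
Lemma~\ref{lem:theta}, $f_j$ kills $N\cap M'$ whenever $j\in L$ and $d_j\ne0$.

Now $0\ne f_i^2v\in N$, and some product of lowering operators takes this
vector to a lowest-weight vector of $M'$. Write the lowest weight as
$\nu-\sum n_j\alpha_j$. It follows that $\sum_{d_j\ne0}n_j=2$. We apply this
three times.
\begin{itemize}
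\item The set $L=\{i\}$ gives $d_i=2$.
\item The set $L=\{i,j\}$ with $|i-j|>1$ gives $d_j=0$.
\item The set $L=\{i-1,i,i+1\}$ excludes the labels $(0,2,0)$, for which
$n_i=4$.
\end{itemize}

\smallskip\noindent\emph{Step 2: binary cubics.}
Suppose that $d_i=2$ and $d_j\ne0$, where $|i-j|=1$. Let $M''$ be the sum of
the weight spaces with weights in $\nu-\alpha_j+\mathbb Z\alpha_i$. Over the
$i$th copy of $\SL_2$ it is $S^3\oplus S^1$, where $S^n=\Sym^n\kk^2$. For
$x,y\in M''$, each monomial of $\{x,y\}$ has both factors in $M''$ or neither.
Setting the other weight vectors to zero therefore gives an $\SL_2$-invariant
bracket on $\Sym M''$ whose Jacobiator is the Cartan tensor of $\SL_2$.

We have $\{S^1,S^1\}=0$, since $\Sym^2M''$ has no nonzero invariant. Let $I$
be the ideal generated by $S^1$. The derivations $\{l,\cdot\}$, $l\in S^1$,
preserve $I$. They commute modulo $I$, because $\phi(l,l',\cdot)$ takes values
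in $I$. There is only one equivariant map $S^1\otimes S^3\to\Sym^2S^3$ up to
a scalar. So these derivations induce the vector fields
$F\mapsto\kappa xH_F$ and $F\mapsto\kappa yH_F$ on binary cubics $F(x,y)$,
where $H_F=F_{xx}F_{yy}-F_{xy}^2$ and $\kappa\in\kk$. Their commutator at
$F=x^3+y^3$ is $432\kappa^2(y^3-x^3)$, so $\kappa=0$. Then the bracket
descends to $\Sym M''/I=\Sym S^3$, which contradicts Step~1.

Steps 1 and 2 show that, if some $d_i\ge2$, then $M$ is $\Sym^2V$ or its dual.

\smallskip\noindent\emph{Step 3: parity.}
Let $\sigma\in\mathfrak S_\ell$ be an involution, and put
\[ q(\sigma)=(\nu,\nu-\sigma\nu)=\tfrac12|\nu-\sigma\nu|^2
 =\sum_{(ab)\text{ a cycle of }\sigma}(\nu_a-\nu_b)^2. \]
Assume that $q(\sigma)\ge2$. A vector $w\neq0$ of weight $\sigma\nu$ then lies
in $N$. It is an eigenvector of $\Theta$, and its eigenvalue is the
coefficient of $vw$ in $\{v,w\}$. A lift of $\sigma$ exchanges the lines of
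$v$ and $w$. So this coefficient is zero by antisymmetry.

By Lemma~\ref{lem:theta}, $f_i$ maps the generalized $t$-eigenspace of
$\Theta|_N$ into the sum of those for $t+d_i$ and $t-d_i$. Some product of
the $f_i$ takes $w$ to a lowest-weight vector, of weight $\nu'$ say. Since
$d_i=(\nu,\alpha_i)$, the eigenvalue on that vector is an integer congruent to
$(\nu,\nu-\nu')-q(\sigma)$ modulo $2$. Hence all values $q(\sigma)\ge2$ have
the same parity.

We may now assume that all $d_i\le1$ and $\nu_\ell=0$. The parts of $\nu$
then take every value from $0$ to $\nu_1$.
\begin{itemize}
\item If $\nu_1\ge3$, then $q=4$ and $q=9$ both occur, which is impossible.
\item If $\nu_1=2$, then $q=4$ occurs. So does $q=5$, unless the parts $2$ and
$0$ each occur once. Hence $M$ is the adjoint module.
\item If $\nu=(1^k)$ with $3\le k\le\ell-3$, then $q=2$ and $q=3$ both occur,
which is impossible.
\end{itemize}
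The remaining modules are in the list of Theorem~A.
\end{proof}

\subsection{The adjoint module}

Let $M$ be the adjoint module, with $\ell\ge3$. A point of $X$ is a tuple of
traceless matrices $(C_1,\dots,C_m)$. Add an element of $\bigwedge^2\ft_W$ to
make every $R_{rs}$ traceless. By Schur's lemma, both partial traces of
$R_{rs}$ then vanish.

\begin{lemma}\label{lem:adjoint}
The functions $\tr C_r^k$ are central in $\kk[X]$.
\end{lemma}

\begin{proof}
Put $C=C_r$, and let $a\in\mathfrak{gl}_\ell$ also denote the function
$\tr(aC)$. Then $\mu(a)=[a,C]$. The space
$\operatorname{Hom}_G(\bigwedge^2\fg,\Sym^2\fg)$ is one-dimensional, so
$\{a,b\}=\kappa\tr(C^2[a,b])$ for some $\kappa\in\kk$.

For a matrix $\xi$ with entries in $\kk[C]$, let $\widehat\xi$ be the
corresponding derivation of $\kk[X]$. Thus $\widehat\xi(C)=[C,\xi]$. Put
\[ D_a=\{a,\cdot\},\qquad S_a=\kappa(aC+Ca),\qquad T_a=D_a-\widehat{S_a}, \]
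all extended $\kk[C]$-linearly in $a$. Since
$D_a(C)=\kappa[C^2,a]=[C,S_a]$, the derivation $T_a$ kills $\kk[C]$.

Let $a,b$ be constant. Put $y=[S_a,b]-[S_b,a]$ and $\zeta=[\mu(a),\mu(b)]$.
The formula for the Jacobiator and equivariance give
\[ [D_a,D_b]=D_{S_{[a,b]}}+\widehat\zeta,\qquad
 [\widehat{S_a},T_b]=T_{[S_a,b]},\qquad
 [\widehat{S_a},\widehat{S_b}]=\widehat{S_y}-\widehat{[S_a,S_b]}. \]
Put $x=-2\kappa(aCb-bCa)$. Matrix multiplication gives $S_{[a,b]}-y=x$ and
$[S_a,S_b]+\kappa^2\zeta=-S_x$. Therefore
\[ [T_a,T_b]=T_x+(1-\kappa^2)\widehat\zeta. \]
Apply this to $C$. For $a=E_{12}$, $b=E_{23}$ and regular diagonal $C$ we
have $[C,\zeta]\ne0$. So $\kappa^2=1$.

Fix $s\ne r$, and specialize $C$ to an invertible traceless matrix. Each $T_a$
then acts linearly on $M_s$. By the last formula,
\[ \varrho(a)=-T_{C^{-1}a}/(2\kappa) \]
is a representation of $\mathfrak{gl}_\ell$ on $M_s$. The identity matrix
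gives the zero function, so $\varrho(C)$ is the usual action of $C$. Choose
$C$ semisimple such that distinct integral weights take distinct values on it.
Such matrices are Zariski dense. Then $\varrho|_{\fg}$ has the character of
$M$, so it is irreducible.

Let $F=\tr C^k$ and $D=\{F,\cdot\}$. The derivation $D$ kills $\kk[C]$ and
commutes with $\fg$. It commutes with every $D_a$, because $\{F,a\}=0$ and
$\phi(F,\cdot,\cdot)=0$. So it commutes with $\varrho$ and acts on $M_s$ by a
scalar. Its trace on $M_s$ is zero, so it kills $M_s$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
The sufficiency is contained in Theorem~B. Suppose that $M$ is not in the list
and that $\cR$ has a graded cluster structure. By
Propositions~\ref{prop:czero} and~\ref{prop:quasi}, $M$ is the adjoint module
and $\ell\ge3$. The $(\ell-1)m$ functions $\tr C_r^k$, $2\le k\le\ell$, are
algebraically independent and have $T$-weight zero. By
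Lemma~\ref{lem:adjoint} and Proposition~\ref{prop:lift}(3), they are
polynomials in the frozen variables. Some frozen variable has nonzero
$T$-weight and is therefore transcendental over them. Hence
\[ (\ell-1)m+1\le m+\ell-1. \]
This says $(\ell-2)(m-1)\le0$, a contradiction.
\end{proof}

\appendix
\section{Comparison with the folded seed}

\begin{proposition}\label{prop:compare}
Let $\nu=(2)$. Some seed in the mutation class of $\Sigma_{\ell,m}$ has the
same variables as $\Sigma$ up to nonzero scalars, and the same functions
$\hy_k$ up to simultaneous inversion.
\end{proposition}

\begin{proof}
We use the conventions of \cite{FF}, in which the leading principal minors of
the symmetric matrices $C_r$ are invariant. Write $F\sim F'$ if $F/F'$ is a
nonzero scalar times a Laurent monomial in the $\det C_r$. Let $w_0$ be the
antidiagonal permutation matrix. For an invertible matrix $H$, put
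$H^*=H^{-T}w_0$, and let $H^{(j)}$ be the wedge of its first $j$ columns. The
\emph{triangle} of $(H_1,H_2,H_3)$ is the family
$H_1^{(i)}\wedge H_2^{(j)}\wedge H_3^{(k)}$ with $i+j+k=\ell$. Put $G_1=w_0$
and $G_{r+1}=C_rG_r^*$.

\smallskip\noindent\emph{The folded seed.}
By \cite[Section~4.4]{FF} and Jacobi's formula for complementary minors,
triangle $r$ of $\Sigma_{\ell,m}$ is, up to $\sim$, the triangle of
$(C_r,G_r,w_0)$ for even $r$ and that of $(C_r^*,G_r^*,w_0^*)$ for odd $r$.
Its interior exchange relations are the octahedron relations. Their functions
$\hy$ agree with the standard ones up to scalars, by degree. These scalars
equal $1$, because both exchange binomials are divisible by the same prime.

A sequence of interior mutations, the hive twist, carries the triangle of a
triple to that of the starred triple up to $\sim$; see \cite{GS} and
\cite[Lemma~3.5]{FW}. Apply it for every odd $r$, as in
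\cite[Appendix~D]{FF}. In the resulting seed $\Sigma'$, triangle $r$ is that
of $(C_r,G_r,w_0)$ for all $r\ge2$.

\smallskip\noindent\emph{The seed $\Sigma$.}
The algebra $\kk[C_1]^U$ is freely generated by the $\ell$ leading principal
minors, whose weights are independent. S\kern0pt o the irreducible homogeneous
variables of the first block are these minors. The other $\binom\ell2$
positions of that block are removed, and $v_n=w_J$ from then on.

Conjugate $\widehat G_{I_r}$ by $\bar w_1\cdots\bar w_{r-1}$, and realize it
as $\operatorname{Sp}(\kk^\ell\oplus\kk^{\ell*})$ with
$n_r=\left(\begin{smallmatrix}1&C_r\\0&1\end{smallmatrix}\right)$. The
fundamental vector $\bar w_1\cdots\bar w_{r-1}\eta$ at the $q$th node of $I_r$
becomes $w_0^{(q)}$. The successive occurrences of that node in block $r$ move
it to $\pm w_0^{(q-i)}\wedge e_1^*\wedge\dots\wedge e_i^*$, for
$i=1,\dots,q$. The minor $\Delta(\bar w_J^{-1}g_a)$ is obtained from this
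vector by applying $n_r$ and then the functional
\[ \psi_{r,q}(x)=\text{the coefficient of $\eta$ in }\bar w_J^{-1}n_1\cdots n_{r-1}x. \]
The earlier blocks do not involve $o_r$, so $\psi_{r,q}$ factors through the
projection to $\bigwedge^q\kk^\ell$. For $q=\ell$ it is constant.

We claim that $\psi_{r,q}(x)\sim x\wedge G_r^{(\ell-q)}$. This is clear for
$r=1$. For $q<\ell$, node $q$ of $I_r$ is node $\ell-q$ of $I_{r+1}$, and
$\psi_{r+1,\ell-q}$ is $\psi_{r,q}\circ\bigwedge^qC_r$ on
$\bigwedge^q\kk^{\ell*}\cong\bigwedge^{\ell-q}\kk^\ell$. The first $q$ columns
of $G_r^*$ span the annihilator of the first $\ell-q$ columns of $G_r$. This
gives the claim for $r+1$.

Up to $\sim$, the minors of block $r\ge2$ are therefore
$C_r^{(i)}\wedge G_r^{(\ell-q)}\wedge w_0^{(q-i)}$. These are $\det C_r$ and
variables of triangle $r$ of $\Sigma'$, and each involves $C_r$. By the proof
of Theorem~\ref{thm:invariants}, the variables of $\Sigma$ differ from the
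minors by factors in $\kk(C_1)$. Cluster variables are irreducible, so every
variable of $\Sigma$ is a scalar multiple of a variable of $\Sigma'$. The two
clusters have the same size, so they agree up to scalars.

\smallskip\noindent\emph{The exchange matrices.}
Fix $k$, and consider the Laurent polynomials $F$ in the other variables such
that $F/x_k\in\cR_{(2)}(V,W)[x_j^{-1}:j\ne k]$. They form the zero ideal if
$k$ is frozen, and the ideal $(P_k)$ if $k$ is mutable. So the ring and the
cluster determine the frozen set, and they determine each $\hy_k$ up to
inversion. The mutable quiver of $\Sigma_{\ell,m}$ is connected, so
skew-symmetrizability makes the inversion simultaneous.
\end{proof}

\begin{thebibliography}{CMMM}
\bibitem[AKM]{AKM} A. Alekseev, Y. Kosmann-Schwarzbach and E. Meinrenken, \emph{Quasi-Poisson manifolds}, Canad. J. Math. 54 (2002).
\bibitem[AVE]{AVE} E. M. Andreev, \`E. B. Vinberg and A. G. \`Elashvili, \emph{Orbits of greatest dimension in semi-simple linear Lie groups}, Funct. Anal. Appl. 1 (1967).
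\bibitem[BY]{BY} H. Bao and J. Y. Ye, \emph{Upper cluster structure on Kac--Moody Richardson varieties}, arXiv:2506.10382.
\bibitem[BFZ]{BFZ} A. Berenstein, S. Fomin and A. Zelevinsky, \emph{Cluster algebras III}, Duke Math. J. 126 (2005).
\bibitem[Bo]{Bott} R. Bott, \emph{Homogeneous vector bundles}, Ann. of Math. 66 (1957).
\bibitem[Br]{Brion} M. Brion, \emph{Invariants d'un sous-groupe unipotent maximal d'un groupe semi-simple}, Ann. Inst. Fourier 33 (1983).
\bibitem[CL]{CaoLi} P. Cao and F. Li, \emph{Uniform column sign-coherence and the existence of maximal green sequences}, J. Algebraic Combin. 50 (2019).
\bibitem[CMMM]{CMMM} M.-W. Cheung, T. Magee, T. Mandel and G. Muller, \emph{Valuative independence and cluster theta reciprocity}, arXiv:2505.09585.
\bibitem[Do]{Donin} J. Donin, \emph{Double quantization on the coadjoint representation of $sl(n)$}, Czechoslovak J. Phys. 47 (1997).
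\bibitem[FF]{FF} Y. Fan and J. Fei, \emph{Cluster algebras for bosonic plethysm}, arXiv:2608.00963.
\bibitem[Fe]{Fei} J. Fei, \emph{Cluster algebras, invariant theory, and Kronecker coefficients II}, arXiv:1711.00163.
\bibitem[FW]{FW} J. Fei and J. Weyman, \emph{Extending upper cluster algebras}, preprint, 2017.
\bibitem[FZ]{FZ} S. Fomin and A. Zelevinsky, \emph{Double Bruhat cells and total positivity}, J. Amer. Math. Soc. 12 (1999).
\bibitem[Fr]{Francone} L. Francone, \emph{The minimal monomial lifting of cluster algebras I: branching problems}, arXiv:2310.11808.
\bibitem[GLS]{GLS} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Kac--Moody groups and cluster algebras}, Adv. Math. 228 (2011).
\bibitem[GSV1]{GSV1} M. Gekhtman, M. Shapiro and A. Vainshtein, \emph{Cluster algebras and Poisson geometry}, Mosc. Math. J. 3 (2003).
\bibitem[GSV2]{GSV2} M. Gekhtman, M. Shapiro and A. Vainshtein, \emph{Drinfeld double of $GL_n$ and generalized cluster structures}, Proc. Lond. Math. Soc. 116 (2018).
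\bibitem[GS]{GS} A. Goncharov and L. Shen, \emph{Donaldson--Thomas transformations of moduli spaces of $G$-local systems}, Adv. Math. 327 (2018).
\bibitem[GL]{GL} K. R. Goodearl and S. Launois, \emph{The Dixmier--Moeglin equivalence and a Gel'fand--Kirillov problem for Poisson polynomial algebras}, Bull. Soc. Math. France 139 (2011).
\bibitem[GY]{GY} K. R. Goodearl and M. Yakimov, \emph{Integral quantum cluster structures}, Duke Math. J. 170 (2021).
\bibitem[GHKK]{GHKK} M. Gross, P. Hacking, S. Keel and M. Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018).
\bibitem[JK]{JK} I.-S. Jang and J.-H. Kwon, \emph{Quantum nilpotent subalgebras of classical quantum groups and affine crystals}, arXiv:1810.02103.
\bibitem[KM]{KM} T. Kahle and M. Micha\l ek, \emph{Obstructions to combinatorial formulas for plethysm}, arXiv:1507.07131.
\bibitem[Kw]{Kwon} J.-H. Kwon, \emph{RSK correspondence and classically irreducible Kirillov--Reshetikhin crystals}, arXiv:1110.2629.
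\bibitem[Le]{Leclerc} B. Leclerc, \emph{Cluster structures on strata of flag varieties}, Adv. Math. 300 (2016).
\bibitem[MO]{MO} J. Machacek and N. Ovenhouse, \emph{Log-canonical coordinates for Poisson brackets and rational changes of coordinates}, J. Geom. Phys. 121 (2017).
\bibitem[M\'e]{Menard} E. M\'enard, \emph{Cluster algebras associated with open Richardson varieties: an algorithm to compute initial seeds}, arXiv:2201.10292.
\bibitem[Mu]{Muller} G. Muller, \emph{The existence of a maximal green sequence is not invariant under quiver mutation}, Electron. J. Combin. 23 (2016).
\bibitem[PV]{PV} V. L. Popov and \`E. B. Vinberg, \emph{Invariant theory}, in Algebraic Geometry IV, Springer, 1994.
\bibitem[Qi]{Qin} F. Qin, \emph{Triangular bases in quantum cluster algebras and monoidal categorification conjectures}, Duke Math. J. 166 (2017).
\bibitem[SW]{SW} L. Shen and D. Weng, \emph{Cluster structures on double Bott--Samelson cells}, Forum Math. Sigma 9 (2021).
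\bibitem[Wi]{Williams} H. Williams, \emph{Cluster ensembles and Kac--Moody groups}, Adv. Math. 247 (2013).
\bibitem[Zw]{Zwicknagl} S. Zwicknagl, \emph{$R$-matrix Poisson algebras and their deformations}, Adv. Math. 220 (2009).
\end{thebibliography}

\end{document}
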